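\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=magenta]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\lap}{\Delta}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Singular extremal solutions of the fractional Gelfand problem]
{Singular extremal solutions \\ of the fractional Gelfand problem in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


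\begin{abstract}
We study the problem $(-\lap)^s u=\lambda\ee^u$ in the unit ball of $\R^n$ with zero exterior data. For all $0<s\le2$ and $n>2s$, we prove that its extremal solution is unbounded if and only if
\[
 \frac{\Gamma(n/2)\,\Gamma(1+s)}{\Gamma(n/2-s)}\le\frac{\Gamma^2(n/4+s/2)}{\Gamma^2(n/4-s/2)}.
\]
For $0<s<1$, this shows that the boundedness condition of Ros-Oton is sharp. For $1<s<2$, it fills the gap between the known results for the Laplacian and the bi-Laplacian. We also determine the singularity of the extremal solution at the origin.
\end{abstract}

\maketitle

\section{Introduction and main results}

The \textit{Gelfand problem} $-\lap u=\lambda\ee^u$, with $u$ vanishing on the boundary, comes from combustion theory~\cite{Gel}. It has bounded solutions up to a finite value $\lambda^*$ of the parameter. As $\lambda\uparrow\lambda^*$, the smallest of them increase to the \textit{extremal solution} $u^*$. For the unit ball $B\subset\R^n$, Joseph and Lundgren~\cite{JL} found that $u^*$ is bounded if $n\le9$, whereas $u^*=-2\log|x|$ if $n\ge10$; see~\cite{CR} for general domains. Brezis and V\'azquez~\cite{BV} explained this transition by the Hardy inequality: the solution $-2\log|x|$ is stable precisely when $2(n-2)\le(n-2)^2/4$.

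The same question arises for the fractional problem
\begin{equation}\label{eq:gelfand}
 (-\lap)^s u=\lambda\ee^u\quad\text{ in }B,\qquad u=0\quad\text{ in }\R^n\setminus B.
\end{equation}
We assume $n>2s$ throughout. Two constants compete, namely
\[
 \lambda_0\coloneq4^s\,\frac{\Gamma(n/2)\,\Gamma(1+s)}{\Gamma(n/2-s)}
 \quad\text{ and }\quad
 H\coloneq4^s\,\frac{\Gamma^2(n/4+s/2)}{\Gamma^2(n/4-s/2)}.
\]
The function $-2s\log|x|$ solves $(-\lap)^su=\lambda_0\ee^u$ in $\R^n$, and $H$ is the sharp constant~\cite{Her,Yaf} in the \textit{fractional Hardy inequality}
\begin{equation}\label{eq:hardy}
 [v]_s^2\coloneq\int_{\R^n}|\xi|^{2s}|\hat v(\xi)|^2\dd\xi\ge H\int_{\R^n}\frac{|v(x)|^2}{|x|^{2s}}\dd x.
\end{equation}
Thus $-2s\log|x|$ is stable in $\R^n$ if and only if $\lambda_0\le H$. One expects this inequality to decide whether $u^*$ is bounded. The classical argument is not available, however, because $-2s\log|x|$ does not vanish outside $B$, and so does not solve~\eqref{eq:gelfand} unless $s=1$.

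\subsection{The state of the art}

For $0<s<1$, the extremal solution was introduced by Ros-Oton and Serra~\cite{ROS}, who proved that it is bounded if $n<10s$. Ros-Oton~\cite{RO} then showed that, in a class of symmetric domains containing the ball, $u^*$ is bounded whenever $\lambda_0>H$. He also related this condition to the stability of $-2s\log|x|$. General nonlinearities in the ball were treated in~\cite{SP}. The same condition appears in Liouville theorems on the whole space~\cite{HY,FWY}. To the best of our knowledge, the converse statement, that $u^*$ is unbounded if $\lambda_0\le H$, has remained open for $0<s<1$.

For the clamped bi-Laplacian, $s=2$, the study of~\eqref{eq:gelfand} began in~\cite{AGGM}. D\'avila, Dupaigne, Guerra, and Montenegro~\cite{DDGM} proved that $u^*$ is unbounded exactly for $n\ge13$, with computer assistance for $13\le n\le31$. Moradifam~\cite{Mor} gave another proof based on improved Hardy--Rellich inequalities. We know of no result on the critical dimension for $1<s<2$.

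The purpose of this paper is to settle the question for all $0<s\le2$. Above order one there is no maximum principle for the operator, and we replace it by an idea of \v{S}tampach and Waclawek~\cite{SW}. They obtained optimal Hardy weights for a Toeplitz operator of high order on the discrete half-line by splitting off gradients until the remaining factor has a kernel of one sign, and then applying the ground state transform to the factors. In logarithmic coordinates the ball is a half-line, and $(-\lap)^s$ on radial functions is a continuous Toeplitz operator whose symbol is a quotient of Gamma functions. For $1<s\le2$, we carry out the splitting for the Hardy operator $(-\lap)^s-\lambda_0|x|^{-2s}$. It yields both a pointwise bound for all solutions and an improved Hardy weight which dominates this bound. For $0<s<1$ the kernel already has one sign, and we combine~\eqref{eq:hardy} with its log-convexity.

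The plan of matching an upper bound against an improved Hardy inequality is taken from~\cite{DDGM,Mor}. Wiener--Hopf factorisations by interlacing zeros and poles, and the division of a symbol by its real zeros, are familiar for L\'evy processes~\cite{Kuz,Kwa}.

\subsection{Organisation}

The main results are stated in Section~\ref{subsec:main}. Section~\ref{sec:prelim} transfers the problem to the half-line and collects the properties of minimal solutions. Section~\ref{sec:abstract} develops the factorisation and derives an abstract criterion for unboundedness. The proofs are completed in Section~\ref{sec:proofs}.

\subsection{Main results}\label{subsec:main}

The extremal solution is defined precisely in Section~\ref{subsec:minimal}.

\begin{theorem}\label{thm:main}
Let $0<s\le2$ and $n>2s$. The extremal solution of~\eqref{eq:gelfand} is unbounded if and only if
\begin{equation}\label{eq:cond}
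 \boxed{\;\frac{\Gamma(n/2)\,\Gamma(1+s)}{\Gamma(n/2-s)}\le\frac{\Gamma^2(n/4+s/2)}{\Gamma^2(n/4-s/2)},\;}
\end{equation}
that is, if and only if $\lambda_0\le H$.
\end{theorem}

\begin{remark}
For $0<s\le2$, condition~\eqref{eq:cond} never holds if $n\le7$ and always holds if $n\ge13$. For $n=8,9,10,11,12$, it holds for $s$ up to about $0.28$, $0.63$, $1$, $1.38$, $1.77$, respectively. The new parts of the theorem are the unboundedness for $0<s<1$ and both implications for $1<s<2$.
\end{remark}

Our second result describes the singularity.

\begin{theorem}\label{thm:profile}
Let $0<s\le2$ and $n>2s$, and assume~\eqref{eq:cond}. Then
\[
 u^*(x)=-2s\log|x|+\log(\lambda_0/\lambda^*)+o(1),\quad\text{ as }x\to0.
\]
Moreover, in $B\setminus\{0\}$ we have
\begin{equation}\label{eq:upper}
 \lambda^*\ee^{u^*(x)}\le\frac{\lambda_0}{|x|^{2s}}\quad\text{ if }s\le1,
 \qquad
 \lambda^*\ee^{u^*(x)}\le\frac{\lambda_0}{|x|^{2s}}\exp\Bigl(\frac{2s}{\beta_0}|x|^{\beta_0}\Bigr)\quad\text{ if }s>1,
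\end{equation}
where $\beta_0\in(2,2s)$ is given by Lemma~\ref{lem:factor}.
\end{theorem}

\begin{remark}
Our proof that $u^*$ is bounded when $\lambda_0>H$ works for every $s\ge1$. We do not prove the converse for $s>2$, where the zeros and poles used in Lemma~\ref{lem:factor} no longer interlace.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We put $a\coloneq n/2-s>0$ and write $\psi=\Gamma'/\Gamma$. A radial function is regarded as a function of $r=|x|$ or of $t=-\log r$ and keeps its name. The ball then corresponds to $t>0$. The Laplace transform is $\tilde v(p)\coloneq\int_\R\ee^{-pt}v(t)\dd t$, with functions on $(0,\infty)$ extended by zero. We set
\[
 \theta(p)\coloneq2^s\frac{\Gamma(s+p/2)}{\Gamma(p/2)},\qquad
 \Theta(p)\coloneq\theta(p)\,\theta(2a-p),\qquad
 k(t)\coloneq\frac{2^{1-s}}{\Gamma(s)}(1-\ee^{-2t})^{s-1}
\]
for $t>0$. The Beta integral gives $\tilde k=1/\theta$, and
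\begin{equation}\label{eq:constants}
 H=\Theta(a),\qquad\lambda_0=2s\,\Theta'(0)=\frac{2s\,\theta(2a)}{k(\infty)}.
\end{equation}
The letters $c$ and $C$ denote positive constants that may vary.

\subsection{The ball as a half-line}

Let $\mathcal E$ be the space of functions in $H^s(\R^n)$ that vanish outside $B$. For $f\in L^2(B)$, let $Gf\in\mathcal E$ be the weak solution of $(-\lap)^su=f$ in $B$. By Boggio's formula, which holds for all $s>0$~\cite{DG,AJS}, the operator $G$ has a symmetric kernel which is positive and bounded by $C|x-x'|^{2s-n}$, and it maps $L^\infty(B)$ compactly into $C(\overline B)$.

The Mellin transform diagonalises the form in~\eqref{eq:hardy}; see~\cite{Yaf}. For radial $v\in\mathcal E$, we have
\begin{equation}\label{eq:mellin}
 [v]_s^2=\frac{|\mathbb S^{n-1}|}{2\pi}\int_\R|\theta(a+\ii\xi)\,\tilde v(a+\ii\xi)|^2\dd\xi.
\end{equation}
On $L^2((0,\infty),\ee^{-2at}\dd t)$, we consider the mutually adjoint operators
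\[
 \cK M(t)\coloneq\int_0^tk(t-\tau)M(\tau)\dd\tau,\qquad
 \cK^*F(\tau)\coloneq\int_0^\infty k(\sigma)\ee^{-2a\sigma}F(\tau+\sigma)\dd\sigma.
\]

\begin{lemma}\label{lem:green}
If $f\in L^2(B)$ is radial and $F\coloneq r^{2s}f$, then $Gf=\cK\cK^*F$.
\end{lemma}
\begin{proof}
For $M\in C_0^\infty(0,\infty)$, the function $\cK M$ is a power series in $|x|^2$ near the origin, so it belongs to $C_0^\infty(B)$. By~\eqref{eq:mellin}, $[\cK M]_s^2=|\mathbb S^{n-1}|\,\|M\|^2$. Hence $\cK$ is a multiple of an isometry into the radial part of $\mathcal E$. By the Paley--Wiener theorem, its range contains the radial functions in $C_0^\infty(B\setminus\{0\})$. These are dense since $n>2s$, so $\cK$ is onto. With $Gf=\cK M$, the weak formulation reads $\langle M,M'\rangle=\langle F,\cK M'\rangle$ for all $M'$. Thus $M=\cK^*F$.
\end{proof}

\subsection{Minimal solutions}\label{subsec:minimal}

A \textit{bounded solution} of~\eqref{eq:gelfand} is a function $u\in C(\overline B)$ with $u=\lambda G\ee^u$. Let $\lambda^*$ be the supremum of those $\lambda$ for which one exists. The following facts are standard for $s=1$~\cite{CR}, and their proofs need only the positivity of $G$.

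\begin{lemma}\label{lem:minimal}
We have $0<\lambda^*<\infty$, and the following statements hold.
\begin{enumerate}[(i)]
\item For $0\le\lambda<\lambda^*$, there is a smallest bounded solution $u_\lambda$. It is radial and increasing in $\lambda$, and it depends continuously on $\lambda$ in $C(\overline B)$.
\item For $0<\lambda<\lambda^*$ and $f\in L^2(B)$, we have
\begin{equation}\label{eq:stable}
 \int_Bf\,Gf\dd x\le\int_B\frac{f^2}{\lambda\ee^{u_\lambda}}\dd x.
\end{equation}
\item If the extremal solution $u^*\coloneq\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is bounded, then it is a bounded solution for $\lambda^*$, and there is a radial $\phi\in C(\overline B)$, positive in $B$, with $\phi=G(\lambda^*\ee^{u^*}\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implicit function theorem gives $\lambda^*>0$. The iterates of $u\mapsto\lambda G\ee^u$ starting from zero increase, and they lie below every bounded solution with parameter at least $\lambda$. Their limit is $u_\lambda$. By induction they are radial, and they are increasing and convex in $\lambda$. Convexity makes $u_\lambda$ locally Lipschitz in $\lambda$, uniformly in $x$. This proves~(i).

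Put $V=\lambda\ee^{u_\lambda}$. For $\lambda<\lambda'<\lambda^*$, the positive function $\varphi=u_{\lambda'}-u_\lambda$ satisfies $\varphi\ge G(V\varphi)$. Schur's test gives $\|V^{1/2}GV^{1/2}\|\le1$ on $L^2(B)$, which is~(ii). Since $V\ge\lambda$, it follows that $\lambda^*<\infty$.

If $u^*$ is bounded, the equation and~\eqref{eq:stable} pass to the limit. Put $V=\lambda^*\ee^{u^*}$. The compact operator $GV$ on radial continuous functions has the eigenvalue $1$, as otherwise the implicit function theorem would give solutions for some $\lambda>\lambda^*$. If $\varphi$ is a real eigenfunction, then $f=V|\varphi|$ attains equality in~\eqref{eq:stable}. Hence $\phi=|\varphi|$ is an eigenfunction too, and it is positive in $B$.
\end{proof}

With a radial solution $u$ we associate
\begin{equation}\label{eq:Fw}
 F\coloneq\lambda r^{2s}\ee^u=\lambda_0\ee^w,\qquad w\coloneq u-2st+\ell,\qquad\ell\coloneq\log(\lambda/\lambda_0).
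\end{equation}
By Lemma~\ref{lem:green}, the equation becomes $u=\cK\cK^*F$.

\section{Factorisation and an abstract criterion}\label{sec:abstract}

Throughout this section, $1<s\le2$ and $\lambda_0\le H$. We abbreviate $\alpha_j\coloneq2+2j$ and $\gamma_j\coloneq2s+2j$ for $j\ge0$, so that $\alpha_j<\gamma_j\le\alpha_{j+1}$. Positivity will come from the following classical fact.

\begin{lemma}\label{lem:mixture}
Let $0<x_0\le x_0'\le x_1\le x_1'\le\dots$ tend to infinity. There are numbers $\pi_j,\pi_\infty\ge0$ with sum $1$ such that
\[
 \prod_{j=0}^\infty\frac{1+p/x_j'}{1+p/x_j}=\pi_\infty+\sum_{j=0}^\infty\frac{\pi_j}{1+p/x_j}.
\]
Thus the product equals $\E\,\ee^{-pX}$ for a random variable $X\ge0$ whose law is a mixture of an atom at zero and exponential laws with rates $x_j$.
\end{lemma}
\begin{proof}
The product converges because $\sum_j(1/x_j-1/x_j')\le1/x_0$. By interlacing, the finite products have such expansions with non-negative coefficients. Since $1/(1+p/x_j)\to1$ as $j\to\infty$, any mass that escapes in the limit is added to $\pi_\infty$.
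\end{proof}

We now split off two first order factors from the symbol of the Hardy operator.

\begin{lemma}\label{lem:factor}
There are $\eta\in[0,a)$ and $\beta_j\in[\alpha_j,\gamma_j)$, with $\beta_0>2$ and $\sum_j(\beta_j-\alpha_j)<\infty$, such that
\begin{equation}\label{eq:factor}
 \Theta(p)-\lambda_0=\frac{\lambda_0}{\omega}\,(p-p_-)(p_+-p)\,D(p)\,D(2a-p),
\end{equation}
where
\[
 p_\pm\coloneq a\pm\eta,\qquad D(p)\coloneq\prod_{j=0}^\infty\frac{1+p/\beta_j}{1+p/\gamma_j},\qquad\omega\coloneq p_-p_+D(2a).
\]
Moreover, $|pD(p)/\theta(p)|$ lies between two positive constants for $\Re p\ge0$.
\end{lemma}
\begin{proof}
With $z=(p-a)^2$, the product formula for the Gamma function gives
\begin{equation}\label{eq:product}
 \Theta=H\Bigl(1-\frac z{a^2}\Bigr)\prod_{j=0}^\infty\frac{1-z/(a+\alpha_j)^2}{1-z/(a+\gamma_j)^2}.
\end{equation}
Let $s<2$, and let $\Theta_N$ be obtained by keeping only the factors with $j<N$. The numerator of $\Theta_N-\lambda_0$ has degree $N+1$ in $z$. It has a zero in $[0,a^2)$, since $H\ge\lambda_0>0$. It also has a zero $(a+\beta_j^N)^2$ with $\alpha_j<\beta_j^N<\gamma_j$ for each $j<N$, since $\Theta_N$ runs from $0$ to $+\infty$ on the corresponding interval. These are all its zeros. The two leading coefficients show that their sum is less than $a^2+\sum_{j<N}(a+\alpha_j)^2$. Hence $\sum_j(\beta_j^N-\alpha_j)\le a/2$.

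Let $N\to\infty$ along a subsequence for which the zeros converge. The factorised form converges too, because $\sum_j(1/\alpha_j-1/\gamma_j)<\infty$. We obtain~\eqref{eq:factor} with some constant, which is identified by setting $p=0$. As $\Theta$ vanishes at $0$ and $-\alpha_j$ and has poles at $-\gamma_j$, we have $\eta<a$ and $\alpha_j<\beta_j<\gamma_j$.

If $s=2$, then $\Theta=(a^2-z)((a+2)^2-z)$ and $\Theta(-4)>\lambda_0$. So~\eqref{eq:factor} holds with $D(p)=1+p/\beta_0$ and $2<\beta_0<4$. This corresponds to $\beta_j=\alpha_j$ for $j\ge1$.

Finally, $pD(p)/\theta(p)$ is a constant multiple of $\prod_j(1+p/\beta_j)/(1+p/\alpha_j)$. For $\Re p\ge0$, the modulus of the $j$-th factor lies in $[\alpha_j/\beta_j,1]$, and $\prod_j\alpha_j/\beta_j>0$.
\end{proof}

By Lemma~\ref{lem:mixture}, $1/D(p)=\E\,\ee^{-pX}$ for a random variable $X\ge0$. All four factors in~\eqref{eq:factor} can therefore be inverted by kernels of one sign.

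\begin{theorem}\label{thm:inverse}
Let $v,g$ be continuous functions on $[0,\infty)$ of at most linear growth such that $v=\lambda_0\cK\cK^*(v+g)$. For $t\ge0$, put
\[
 h(t)\coloneq\omega\,\E\int_0^\infty\ee^{-p_+\sigma-2aX}g(t+\sigma+X)\dd\sigma,
 \qquad
 v_1(t)\coloneq\int_0^t\ee^{p_-(t-\tau)}h(\tau)\dd\tau.
\]
Then
\begin{equation}\label{eq:inverse}
 v(t)=\E\bigl[v_1(t-X)\,1_{\{X<t\}}\bigr]
 \quad\text{ and }\quad
 v_1(t)=-\int_0^\infty\ee^{-p_-\sigma}h(t+\sigma)\dd\sigma.
\end{equation}
\end{theorem}
\begin{proof}
Fix $\varepsilon\in(0,p_-)$. Let $\cH_\pm$ be the Hardy spaces of Laplace transforms of functions in $\ee^{\varepsilon t}L^2(\R_\pm)$, viewed on the line $\Re p=\varepsilon$. They are invariant under multiplication by bounded analytic functions on $\Re p>\varepsilon$ and $\Re p<\varepsilon$, respectively.

Extend $v+g$ by zero, and define $M(\tau)=\lambda_0\cK^*(v+g)(\tau)$ by the same formula for all $\tau\in\R$. Its transform is $\lambda_0(\tilde v+\tilde g)/\theta(2a-p)$. The transform of its restriction to $\tau>0$ is $\theta\tilde v$, since $v=\cK M$. Thus $\theta\tilde v\in\cH_+$ and
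\[
 \theta(p)\tilde v-\frac{\lambda_0(\tilde v+\tilde g)}{\theta(2a-p)}\in\cH_-.
\]
By Lemma~\ref{lem:factor}, the function $\theta(2a-p)/((p_+-p)D(2a-p))$ is bounded and analytic for $\Re p\le\varepsilon$. Multiplying by it and using~\eqref{eq:factor}, we get
\[
 (p-p_-)D(p)\,\tilde v-\frac{\omega\,\tilde g}{(p_+-p)D(2a-p)}\in\cH_-.
\]
The first term lies in $\cH_+$, because $(p-p_-)D(p)/\theta(p)$ is bounded for $\Re p\ge\varepsilon$. It therefore equals the projection of the second term onto $\cH_+$, which is $\tilde h$. So $(p-p_-)D(p)\tilde v=\tilde h$ for $\Re p>\varepsilon$. Inversion for large $\Re p$ gives the first formula in~\eqref{eq:inverse}. The value $p=p_-$ gives $\tilde h(p_-)=0$, and hence the second.
\end{proof}

The first consequence is a bound that does not depend on the solution. For $t\in\R$, put
\[
 W(t)\coloneq2s\,\E(X-t)_+.
\]
This function is convex. For $t>0$, it is a combination of the functions $\ee^{-\beta_jt}$ with non-negative coefficients, and so
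\begin{equation}\label{eq:W}
 -W'(t)\ge\beta_0W(t),\qquad W(t)\le\frac{2s}{\beta_0}\,\ee^{-\beta_0t}.
\end{equation}

\begin{theorem}\label{thm:barrier}
Every bounded radial solution satisfies $w(t)\le W(t)$ for all $t\ge0$.
\end{theorem}
\begin{proof}
By~\eqref{eq:Fw}, we have $F=\lambda_0(u+g)$ with $g=1+\ell-2st+N$, where $N=\ee^w-1-w\ge0$ grows at most linearly. We apply Theorem~\ref{thm:inverse} to $v=u$. The second formula in~\eqref{eq:inverse} can be written as $v_1(t)=-\E\,g(t+Y)$, where $Y\ge0$ is a random variable with
\[
 \E\,\ee^{pY}=\frac{\omega}{(p_--p)(p_+-p)D(2a-p)}=\frac{\lambda_0D(p)}{\lambda_0-\Theta(p)}.
\]
Differentiating at $p=0$ and using~\eqref{eq:constants}, we find $\E Y=\E X+1/(2s)$. Consequently,
\[
 v_1(t)=2st+2s\,\E X-\ell-\E N(t+Y)\le2st+2s\,\E X-\ell.
\]
Since $v_1(0)=0$, the number $2s\,\E X-\ell$ is non-negative. The first formula in~\eqref{eq:inverse} now yields $u(t)\le2s\,\E(t-X)_++2s\,\E X-\ell$, which is the claim.
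\end{proof}

The second consequence is an improved Hardy weight, in the dual form that we need. Its parameter function $\ee^{p_-t}(1-\ee^{-\delta t})$ is modelled on the ground state of the Hulth\'en potential.

\begin{lemma}\label{lem:hardy}
Let $\delta,K_0>0$ satisfy $\ee^{W(t)}-1\le K_0/(\ee^{\delta t}-1)$ for all $t>0$. If $u^*$ is bounded, then
\begin{equation}\label{eq:necessary}
 K_0\ge\delta(\delta+2\eta)\Bigl(\frac1{a^2-\eta^2}+\frac{s-1}{(a+2)^2-\eta^2}\Bigr)\frac{D(p_++\delta)}{D(p_+)}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi$ from Lemma~\ref{lem:minimal} satisfies $\phi=\lambda_0\cK\cK^*(\phi+g)$ with $g=(\ee^w-1)\phi$. It is bounded, and it is $\mathcal O(t)$ as $t\to0$ because $k$ is bounded. Hence
\[
 \kappa\coloneq\sup_{t>0}\frac{\phi(t)}{\ee^{p_-t}(1-\ee^{-\delta t})}\in(0,\infty).
\]
Theorem~\ref{thm:barrier} gives $g\le\kappa K_0\ee^{(p_--\delta)t}$. In the notation of Theorem~\ref{thm:inverse}, we obtain successively
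\[
 h\le\frac{\kappa K_0\,\omega\,\ee^{(p_--\delta)t}}{(\delta+2\eta)D(p_++\delta)},\qquad
 v_1\le\frac{\kappa K_0\,\omega\,\ee^{p_-t}(1-\ee^{-\delta t})}{\delta(\delta+2\eta)D(p_++\delta)}.
\]
Since $\E\,\ee^{-p_-X}=1/D(p_-)$, formula~\eqref{eq:inverse} shows that $\phi$ obeys the last bound divided by $D(p_-)$. The definition of $\kappa$ then forces
\[
 K_0\ge\delta(\delta+2\eta)\,\Sigma\,\frac{D(p_++\delta)}{D(p_+)},\quad\text{ where }\Sigma\coloneq\frac{D(p_-)D(p_+)}{\omega}.
\]
By~\eqref{eq:factor} and~\eqref{eq:product},
\[
 \Sigma=-\frac{\mathrm d}{\mathrm dz}\log\Theta\Big|_{z=\eta^2}
 =\sum_{j=0}^\infty\Bigl(\frac1{(a+2j)^2-\eta^2}-\frac1{(a+2s+2j)^2-\eta^2}\Bigr).
\]
For fixed $a$ and $\eta$, this series is concave in $s$, and it telescopes at $s=1$ and $s=2$. The chord between these two values is the bracket in~\eqref{eq:necessary}.
\end{proof}

It remains to eliminate the implicit numbers $\beta_j$ and $\eta$. For $1\le y<s$ and $\delta>0$, define
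\begin{gather*}
 D_y(p)\coloneq\Bigl(1+\frac p{2y}\Bigr)\frac{\Gamma(s+p/2)}{\Gamma(s)\,\Gamma(2+p/2)},\qquad
 Q(s,p)\coloneq\frac{D_y(p+\delta)}{D_y(p)},\\
 c_0\coloneq\frac{\Gamma(1+s)\,\Gamma(2-y)}{y\,\Gamma(s-y)},\qquad
 c_1\coloneq s\Bigl(\frac1y+\psi(s)-\psi(2)\Bigr).
\end{gather*}
The function $D_y$ is obtained from $D$ by replacing $\beta_0$ with $2y$, and $\beta_j$ with $\alpha_j$ for $j\ge1$. It is therefore increasing and log-concave for $p\ge0$. Thus $Q\ge1$, and $Q$ is decreasing in $p$ and increasing in $s$.

\begin{theorem}\label{thm:criterion}
Let $1\le y<s$, $0<\delta\le2y$, $0<q\le a$, and $0<K<2$. Put $p=2a-q$ and $\mu=1-K/2$. Suppose that
\begin{gather}
 \Theta(-2y)\le\lambda_0\le\Theta(q),\tag{A1}\label{A1}\\
 c_0\varrho^{2y/\delta}+(c_1-c_0)\varrho^{4/\delta}\le\frac{K\varrho}{1-\mu\varrho}\quad\text{ for all }0<\varrho<1,\tag{A2}\label{A2}\\
 K<\delta(\delta+p-q)\Bigl(\frac1{qp}+\frac{s-1}{(q+2)(p+2)}\Bigr)Q(s,p).\tag{A3}\label{A3}
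\end{gather}
Then $u^*$ is unbounded.
\end{theorem}
\begin{proof}
Inspecting signs in~\eqref{eq:factor}, we see that~\eqref{A1} means $2y\le\beta_0$ and $\eta\ge a-q$. By Lemma~\ref{lem:mixture},
\[
 S(p)\coloneq\frac{D(p)}{D_y(p)}=\frac{1+p/\beta_0}{1+p/(2y)}\prod_{j=1}^\infty\frac{1+p/\beta_j}{1+p/\alpha_j}=\E\,\ee^{-pZ}
\]
for a mixture $Z$ of exponential laws and an atom at zero. We take $Z$ independent of $X$ and put $m\coloneq1+\delta\,\E Z$.

The Laplace transform of $X+Z$ is $1/D_y$. By Lemma~\ref{lem:mixture} again, $W_y(t)\coloneq2s\,\E(X+Z-t)_+$ is, for $t>0$, a combination of $\ee^{-2yt},\ee^{-4t},\ee^{-6t},\dots$ with non-negative coefficients. The residue of $1/D_y$ at $-2y$ shows that the first coefficient is $c_0$. The sum of all of them is $2sD_y'(0)=c_1$. With $\varrho=\ee^{-\delta t}$, assumption~\eqref{A2} and the inequality $\log(1+x)\ge2x/(2+x)$ give
\[
 W_y(t)\le\frac{K\varrho}{1-\mu\varrho}\le\log\Bigl(1+\frac{K\varrho}{1-\varrho}\Bigr).
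\]
By the convexity of $W$ and~\eqref{eq:W},
\[
 W_y(t)=\E\,W(t-Z)\ge W(t)-W'(t)\,\E Z\ge mW(t).
\]
Hence $\ee^W-1\le(\ee^{W_y}-1)/m$, and Lemma~\ref{lem:hardy} applies with $K_0=K/m$.

Next, $S$ is log-convex, so $S(p_++\delta)/S(p_+)\ge S(\delta)$. Jensen's inequality, applied to the expansion of Lemma~\ref{lem:mixture}, gives $S(\delta)\ge1/m$. If $u^*$ were bounded, \eqref{eq:necessary} would therefore imply
\[
 K\ge\delta\Bigl(\frac1{a^2-\eta^2}+\frac{s-1}{(a+2)^2-\eta^2}\Bigr)(\delta+2\eta)\,Q(s,a+\eta).
\]
The right-hand side increases with $\eta$. Indeed, $(\delta+2\eta)/(a+\eta+2y)$ is increasing, and so is $(p'+2y)Q(s,p')$ as a function of $p'$, because $s\le2$ and $\psi$ is concave. Replacing $\eta$ by $a-q$, we contradict~\eqref{A3}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:profile}}\label{sec:proofs}

The case $s=1$ of both theorems is contained in~\cite{JL}. We first prove boundedness, then unboundedness for $s<1$ and for $s>1$, and finally the asymptotics.

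\subsection{Proof of boundedness}

Let $\lambda_0>H$. For $0<s<1$, the boundedness of $u^*$ is the main theorem of~\cite{RO}. So let $s\ge1$ and $u=u_\lambda$. All constants below are independent of $\lambda<\lambda^*$. Since $k$ is non-decreasing, so is $u=\cK\cK^*F$ as a function of $t$.

We use~\eqref{eq:stable} with $r^{2s}f=F\ee^{at}1_{(0,T)}$. By Lemma~\ref{lem:green}, it becomes
\[
 \int_0^T\Bigl(\int_\tau^Tk(t-\tau)\ee^{-a(t-\tau)}F(t)\dd t\Bigr)^2\dd\tau\le\int_0^TF\dd t.
\]
The Cauchy--Schwarz inequality yields
\[
 \Bigl(\int_0^TFJ\dd t\Bigr)^2\le T\int_0^TF\dd t,\quad\text{ where }J(t)\coloneq\int_0^tk(\sigma)\ee^{-a\sigma}\dd\sigma\uparrow H^{-1/2}.
\]
Fix $H'\in(H,\lambda_0)$ and $t_1$ with $J(t_1)^2\ge1/H'$. Put $I_0=\int_0^{t_1}F\dd t$ and $I(T)=\int_{t_1}^TF\dd t$. Then
\[
 I(T)^2\le H'T\,(I_0+I(T))\quad\text{ for }T>t_1.
\]
As $\ee^{2st}F$ is non-decreasing, we have $I_0\le CI(t_1+1)$. The choice $T=t_1+1$ therefore gives $I_0\le C$. Since $I-I_0\le I^2/(I+I_0)$, it follows that $\int_0^TF\dd t\le H'T+C$ for all $T>0$. Using $k\le k(\infty)$ and~\eqref{eq:constants}, we obtain
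\[
 u(T)\le k(\infty)\int_0^\infty k(\sigma)\ee^{-2a\sigma}\int_0^{T+\sigma}F\dd t\dd\sigma\le\frac{2sH'}{\lambda_0}\,T+C.
\]
Hence $F\le C\ee^{-ct}$. Inserting this into the first inequality of the last display gives $u\le C$.\qed

\subsection{Proof of unboundedness for \texorpdfstring{$0<s<1$}{0<s<1}}\label{subsec:small}

Let $\lambda_0\le H$. We claim that
\begin{equation}\label{eq:claim}
 \lambda|x|^{2s}\ee^{u_\lambda(x)}<\lambda_0\quad\text{ for all }x\in\overline B\text{ and }\lambda<\lambda^*.
\end{equation}
This suffices. Indeed, if $u^*$ were bounded, then $\lambda^*\ee^{u^*}\le H|x|^{-2s}$ with strict inequality near the origin. The function $\phi$ of Lemma~\ref{lem:minimal} satisfies $[\phi]_s^2=\int_B\lambda^*\ee^{u^*}\phi^2\dd x$, so it would violate~\eqref{eq:hardy}.

Suppose that~\eqref{eq:claim} fails. By continuity, there is $\lambda<\lambda^*$ for which the maximum of the left-hand side equals $\lambda_0$. Consider $w=u_\lambda+2s\log r+\ell$ for all $r>0$. Then $w\le0$ on $(0,1]$, and $w(r_0)=0$ for some $r_0\in(0,1]$. Lemma~\ref{lem:green} gives $u_\lambda\ge c(1-r)^s$ near $r=1$. Since $s<1$, we have $w(r)>w(1)$ for $r$ slightly less than $1$. Hence $r_0<1$ and $\ell<0$. With $R\coloneq\ee^{-\ell/(2s)}>1$, it follows that
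\begin{equation}\label{eq:signs}
 w\le0\quad\text{ on }(0,R],\qquad w>0\quad\text{ on }(R,\infty).
\end{equation}
By interior regularity~\cite{Sil}, $u_\lambda\in C^2(B)$, and
\begin{equation}\label{eq:w}
 (-\lap)^sw=\lambda_0|x|^{-2s}(\ee^w-1)\quad\text{ in }B\setminus\{0\}.
\end{equation}

Let $c_{n,s}$ be the constant in the singular integral formula for $(-\lap)^s$. For $|x|=r\le r_0$, define
\[
 E(r)\coloneq c_{n,s}\int_{|x'|>r_0}\frac{w(x')}{|x-x'|^{n+2s}}\dd x'
 =c\int_{r_0}^\infty w(\rho)\,\Phi\Bigl(\frac{r^2}{\rho^2}\Bigr)\frac{\mathrm d\rho}{\rho^{1+2s}}.
\]
Here $\Phi={}_2F_1(n/2+s,1+s;n/2;\,\cdot\,)$ arises from the classical formula for the spherical mean of the kernel; compare~\cite[Section~3]{FW}. The integral converges absolutely also for $r=r_0$, since $w(\rho)=\mathcal O((\rho-r_0)^2)$. As $\Phi$ is increasing, $E$ is bounded.

For $|x|=r_0$, equation~\eqref{eq:w} says that the integral of $w(x')|x-x'|^{-n-2s}$ over $\R^n$ vanishes. The part over $|x'|<r_0$ is negative, so $E(r_0)>0$.

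The Taylor coefficients of $\Phi$ are positive, and therefore $\log\Phi(\ee^\tau)$ is convex in $\tau<0$. Consequently, for $r<r_0$, the quotient $\Phi(r^2/\rho^2)/\Phi(r_0^2/\rho^2)$ increases with $\rho$. Together with~\eqref{eq:signs}, this gives
\[
 E(r)\ge\frac{\Phi(r^2/R^2)}{\Phi(r_0^2/R^2)}\,E(r_0)>0\quad\text{ for all }r<r_0.
\]

Now let $w_1\coloneq w\,1_{\{r<r_0\}}\le0$. It is the sum of $2s\log(r/r_0)1_{\{r<r_0\}}$ and a Lipschitz function of compact support. So $w_1\in H^s(\R^n)$, because $n>2s$. By~\eqref{eq:w},
\[
 (-\lap)^sw_1=\lambda_0|x|^{-2s}(\ee^{w_1}-1)+E\quad\text{ for }0<|x|<r_0.
\]
We may test this equation with $w_1$. Indeed, $w_1$ is a limit in $H^s$ of smooth functions supported in $\{0<|x|<r_0\}$, and the right-hand side, being $\mathcal O(|x|^{-2s})$, is a continuous functional by~\eqref{eq:hardy}. Since $w_1(\ee^{w_1}-1)\le w_1^2$, we obtain
\[
 [w_1]_s^2\le\lambda_0\int\frac{w_1^2}{|x|^{2s}}\dd x+\int Ew_1\dd x<H\int\frac{w_1^2}{|x|^{2s}}\dd x.
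\]
This contradicts~\eqref{eq:hardy} and proves~\eqref{eq:claim}.\qed

\subsection{Proof of unboundedness for \texorpdfstring{$1<s\le2$}{1<s<=2}}

We verify the assumptions of Theorem~\ref{thm:criterion}. Monotonicity reduces the task to finitely many values of $\Gamma$, $\psi$, and elementary functions.

a) \emph{The range of parameters}: For fixed $s$, the quotient $\lambda_0/H$ decreases in $n$, since $\psi$ is concave. For fixed $n\ge10$ and $0\le s\le2$, we have
\[
 \partial_s^2\log\frac{\lambda_0}H=\psi'(1+s)-\tfrac12\psi'(s+a/2)+\tfrac12\psi'(a/2)-\psi'(a)>0,
\]
because $a\ge2$ and $4\psi'(a)=\psi'(a/2)+\psi'(a/2+1/2)$. The quotient equals $1$ at $s=0$ and at $(n,s)=(10,1)$. It exceeds $1.003$ at $(11,1.39)$ and $1.0004$ at $(12,1.775)$. So it suffices to treat
\[
 n=11,\ s\le1.39;\qquad n=12,\ s\le1.775;\qquad n\ge13,\ s\le2.
\]
These cases are covered by the rows of Table~\ref{tab}. A row refers to $s_1\le s\le s_2$ with $s>1$, and $n_1$ denotes its smallest dimension.

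\begin{table}[ht]
\small
\[
\begin{array}{r|ll|lll|l|ll|lll}
n & s_1 & s_2 & y & \delta & q & \Lambda & \bar c_0 & \bar c_1 & L & K & A\\ \hline
\ge11 & 1 & 1.25 & 1 & 2 & 3.5 & - & 0.313 & 0.438 & 0.352 & 0.38 & 0.400\\
\ge12 & 1.25 & 1.45 & 1.11 & 2 & 3.5 & 0.87 & 0.475 & 0.677 & 0.407 & 0.44 & 0.467\\
\ge12 & 1.45 & 1.6 & 1.22 & 2 & 3.5 & 0.98 & 0.596 & 0.837 & 0.434 & 0.46 & 0.494\\
\ge13 & 1.6 & 1.77 & 1.31 & 2 & 3.5 & 0.97 & 0.853 & 1.068 & 0.534 & 0.54 & 0.549\\
\ge13 & 1.77 & 1.9 & 1.43 & 2 & 3.5 & 0.99 & 1.060 & 1.203 & 0.562 & 0.57 & 0.573\\
\ge13 & 1.9 & 2 & 1.54 & 2 & 3.5 & 0.98 & 1.299 & 1.299 & 0.578 & 0.585 & 0.590\\ \hline
11 & 1.25 & 1.33 & 1.11 & 2y & a & 0.89 & 0.278 & 0.456 & 0.282 & 0.30 & 0.327\\
11 & 1.33 & 1.39 & 1.15 & 2y & a & 0.92 & 0.316 & 0.522 & 0.325 & 0.35 & 0.387\\
12 & 1.6 & 1.7 & 1.3 & 2y & 3.7 & 0.94 & 0.696 & 0.944 & 0.723 & 0.75 & 0.826\\
12 & 1.7 & 1.76 & 1.37 & 2y & 4 & 0.98 & 0.741 & 0.990 & 0.781 & 0.80 & 0.810\\
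12 & 1.76 & 1.775 & 1.415 & 2y & a & 0.99 & 0.716 & 0.977 & 0.771 & 0.772 & 0.774
\end{array}
\]
\caption{Parameters for Theorem~\ref{thm:criterion}. The entries $\Lambda,\bar c_0,\bar c_1,L$ are upper bounds and the entries $A$ are lower bounds for the quantities defined in b)--d).}
\label{tab}
\end{table}

b) \emph{Assumption~\eqref{A1}}: We have
\[
 \frac{\Theta(p)}{\lambda_0}=\frac{\Gamma(s+p/2)\,\Gamma(n/2-p/2)\,\Gamma(a)}{\Gamma(p/2)\,\Gamma(1+s)\,\Gamma(a-p/2)\,\Gamma(n/2)}.
\]
For $p=-2y$ with $1<y<s$, this decreases in $n$ by the concavity of $\psi$. It also decreases in $s$, since its logarithmic derivative is $\psi(s-y)-\psi(1+s)+\psi(a+y)-\psi(a)<0$. So it is at most its value $\Lambda$ at $(n_1,s_1)$, and $\Lambda<1$ by the table. In the first row, $\Theta(-2)=0$.

For $p=q\in[3,4]$, the quotient increases in $n$ and is log-concave in $s$. At $s=1$, it equals $q(n-2-q)/(2n-4)\ge1$. At the points
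\[
 (n,s,q)=(11,1.25,3.5),\ (12,1.6,3.5),\ (13,2,3.5),\ (12,1.7,3.7),\ (12,1.76,4),
\]
it exceeds $1.011$, $1.013$, $1.002$, $1.004$, $1.001$, respectively. Thus $\Theta(q)\ge\lambda_0$ in all rows with a numerical $q$. For $q=a$, this inequality is the hypothesis $\lambda_0\le H$.

c) \emph{Assumption~\eqref{A2}}: The left-hand side of~\eqref{A2} increases with $c_0$ and $c_1$, and both increase with $s$. We may therefore replace them by upper bounds $\bar c_0,\bar c_1$ for their values at $s_2$. Put $d=\bar c_1-\bar c_0\ge0$.

If $\delta=2$, we need $(\bar c_0\varrho^{y-1}+d\varrho)(1-\mu\varrho)\le K$. Maximising the two terms separately, we see that it suffices to have
\[
 L\coloneq\bar c_0\,\frac{(y-1)^{y-1}}{y^y\,\mu^{y-1}}+\frac d{4\mu}\le K,
\]
with the convention $0^0=1$.

If $\delta=2y$, put $\vartheta=2/y-1\in(0,1)$. It suffices to have $\bar c_0+d\varrho^\vartheta-K\mu\varrho\le K$. Maximising in $\varrho$, we arrive at the condition
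\[
 L\coloneq\bar c_0+(1-\vartheta)\,d\,\Bigl(\frac{\vartheta d}{K\mu}\Bigr)^{\vartheta/(1-\vartheta)}\le K.
\]
The table shows that $L\le K$ in every row.

d) \emph{Assumption~\eqref{A3}}: If $q$ is a number, put $p_1=n_1-2s_2-q$ and $p_2=n_1-2s_1-q$. Since $\delta\le q$, the factor in front of $Q$ in~\eqref{A3} increases with $p$. So the right-hand side of~\eqref{A3} is at least
\[
 A\coloneq\delta(\delta+p_1-q)\Bigl(\frac1{qp_1}+\frac{s_1-1}{(q+2)(p_1+2)}\Bigr)Q_1.
\]
Here $Q_1=1$ in the first six rows, and $Q_1=Q(s_1,p_2)$ in the rows with fixed $n$. If $q=a$, then $p=a\le a_1\coloneq n/2-s_1$, and the right-hand side is at least
\[
 A\coloneq\delta^2\Bigl(\frac1{a_1^2}+\frac{s_1-1}{(a_1+2)^2}\Bigr)Q(s_1,a_1).
\]
The table shows that $K<A$ in every row. Thus Theorem~\ref{thm:criterion} applies, and the proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Proof of Theorem~\ref{thm:profile}}

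The bounds~\eqref{eq:upper} follow by letting $\lambda\uparrow\lambda^*$ in~\eqref{eq:claim} for $s<1$, and in Theorem~\ref{thm:barrier} combined with~\eqref{eq:W} for $s>1$.

Let $F$ and $w$ now correspond to $u^*$. By monotone convergence, $u^*=\cK M$ with $M=\cK^*F$. By~\eqref{eq:upper}, the functions $F$ and $M$ are bounded, and $(\ee^w-1)_+$ is integrable on $(0,\infty)$. Since $k-k(\infty)$ is integrable, $u^*$ is uniformly continuous in $t$, and
\[
 u^*(T)=k(\infty)\int_0^TM\dd\tau+\mathcal O(1)=\frac{2s}{\lambda_0}\int_0^TF\dd t+\mathcal O(1).
\]
Equivalently, $w(T)=2s\int_0^T(\ee^w-1)\dd t+\mathcal O(1)$.

Suppose that $\ee^w-1$ is not integrable. Then $w(T)\to-\infty$, and hence $w(T)/T\to-2s$. So $F$ is integrable and $u^*$ is bounded, contrary to Theorem~\ref{thm:main}. Therefore $\ee^w-1$ is integrable. Being uniformly continuous, it tends to zero as $t\to\infty$. Thus $w\to0$, which is the asserted asymptotic formula.\qed

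\begin{thebibliography}{99}

\bibitem{AJS} N.~Abatangelo, S.~Jarohs, and A.~Salda\~na, Green function and Martin kernel for higher-order fractional Laplacians in balls, \emph{Nonlinear Anal.} 175 (2018), 173--190.

\bibitem{AGGM} G.~Arioli, F.~Gazzola, H.-C.~Grunau, and E.~Mitidieri, A semilinear fourth order elliptic problem with exponential nonlinearity, \emph{SIAM J. Math. Anal.} 36 (2005), 1226--1258.

\bibitem{BV} H.~Brezis and J.~L.~V\'azquez, Blow-up solutions of some nonlinear elliptic problems, \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 207--218.

\bibitem{DDGM} J.~D\'avila, L.~Dupaigne, I.~Guerra, and M.~Montenegro, Stable solutions for the bilaplacian with exponential nonlinearity, \emph{SIAM J. Math. Anal.} 39 (2007), 565--592.

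\bibitem{DG} S.~Dipierro and H.-C.~Grunau, Boggio's formula for fractional polyharmonic Dirichlet problems, \emph{Ann. Mat. Pura Appl.} 196 (2017), 1327--1344.

\bibitem{FW} M.~M.~Fall and T.~Weth, Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation, arXiv:2405.02120.

\bibitem{FWY} M.~Fazly, J.~Wei, and W.~Yang, Classification of finite Morse index solutions of higher-order Gelfand--Liouville equation, preprint (2020).

\bibitem{Gel} I.~M.~Gelfand, Some problems in the theory of quasilinear equations, \emph{Amer. Math. Soc. Transl. (2)} 29 (1963), 295--381.

\bibitem{Her} I.~W.~Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, \emph{Comm. Math. Phys.} 53 (1977), 285--294.

\bibitem{HY} A.~Hyder and W.~Yang, Classification of stable solutions to a non-local Gelfand--Liouville equation, \emph{Int. Math. Res. Not. IMRN} (2022).

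\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1973), 241--269.

\bibitem{Kuz} A.~Kuznetsov, Wiener--Hopf factorization and distribution of extrema for a family of L\'evy processes, \emph{Ann. Appl. Probab.} 20 (2010), 1801--1830.

\bibitem{Kwa} M.~Kwa\'snicki, Spectral analysis of subordinate Brownian motions on the half-line, \emph{Studia Math.} 206 (2011), 211--271.

\bibitem{Mor} A.~Moradifam, The singular extremal solutions of the bi-Laplacian with exponential nonlinearity, \emph{J. Differential Equations} 248 (2010), 594--616.

\bibitem{RO} X.~Ros-Oton, Regularity for the fractional Gelfand problem up to dimension 7, \emph{J. Math. Anal. Appl.} 419 (2014), 10--19.

\bibitem{ROS} X.~Ros-Oton and J.~Serra, The extremal solution for the fractional Laplacian, \emph{Calc. Var. Partial Differential Equations} 50 (2014), 723--750.

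\bibitem{SP} T.~Sanz-Perela, Regularity of radial stable solutions to semilinear elliptic equations for the fractional Laplacian, \emph{Commun. Pure Appl. Anal.} 17 (2018), 2547--2575.

\bibitem{Sil} L.~Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.

\bibitem{SW} F.~\v{S}tampach and J.~Waclawek, Optimal fractional discrete Hardy inequalities on the half-line, arXiv:2608.26936.

\bibitem{Yaf} D.~Yafaev, Sharp constants in the Hardy--Rellich inequalities, \emph{J. Funct. Anal.} 168 (1999), 121--144.

\end{thebibliography}

\end{document}
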